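\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\su}{\subseteq}

\begin{document}

\title[Polygonal schemata and spin mapping class groups]
{Polygonal Schemata and \\ Spin Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polygon whose sides are glued in pairs to form a closed oriented
surface of genus $g$. The rotations of $P$, together with the cut-and-paste
operations that reproduce $P$, generate a subgroup $\RC(P)$ of the mapping
class group. Chikanari, Hirose, Kuno and Nakamura asked what this group is and
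which subgroups arise in this way. We answer both questions for $g\geq 5$ and
all $P$ that are not connected sums. The groups that arise are exactly the
stabilizers of $r$-spin structures, where $r\mid 2g-2$, the hyperelliptic
mapping class groups, and the stabilizers in the latter of a Weierstrass point.
The group of a given $P$ can be read from its gluing word.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented surface $\Sigma$ can be presented as a polygon with its sides
glued in pairs. Such a presentation $P$ is called a \emph{polygonal schema}.
Cutting the polygon along a diagonal and regluing the two pieces along a pair
of sides gives another schema for the same surface. When the new schema is a
copy of the old one, the operation defines a mapping class of $\Sigma$, as does
every rotational symmetry of $P$. These classes generate a subgroup $\RC(P)$ of
the mapping class group $\M$. Chikanari, Hirose, Kuno and Nakamura ask what
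this subgroup is, and which subgroups of $\M$ are so obtained
([CHKN], Questions 1.2 and 1.4). They compute two cases. The square gives
$SL_2(\Z)$, and the octagon with opposite sides glued gives the odd spin mapping
class group of genus two.

Call $P$ \emph{prime} if it is not a connected sum, that is, if no proper
nonempty block of consecutive sides is glued only to itself. Among schemata in
which no two adjacent sides are glued together, the proportion of prime ones
tends to 1 as the number of sides grows ([FN]). We determine $\RC(P)$ for every
prime schema of genus $g\geq 5$ or $g=2$. Each edge of $P$ has a dual curve, and
the Dehn twists about these curves generate a subgroup $G(P)$ of $\RC(P)$. We
identify $G(P)$ (Theorem \ref{twist}), and show that $\RC(P)$ is either $G(P)$
or all of $\M$, according to a simple condition on the gluing word
(Theorem \ref{main}). We then list the subgroups that occur
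(Theorem \ref{real}). In particular both spin mapping class groups occur in
every genus $g\geq 5$, although the regular polygons give hyperelliptic groups.
We do not treat connected sums. Apart from the regular polygons we also leave
out genus 3 and 4, a restriction inherited from Theorem \ref{CS}.

Our proof rests on two deep results: the generating sets of Calderon and Salter
[CS1], [CS2], and the classification of components of strata by Kontsevich and
Zorich [KZ]. For the octagon, the twists about dual curves already appear in
[CHKN]. For schemata that come from interval exchanges, their relation with
Rauzy induction is used in [AMY] and, on homology, in [G]. Inserting letters
into a permutation, as we do in Lemma \ref{models}, is a device of [AV]. Our
Proposition \ref{normal} extends to all prime schemata the fact, due to Rauzy
[R], that every Rauzy class contains a standard permutation.

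Section \ref{A} collects the results that we quote. In Section \ref{B} we
describe the effect of cutting and pasting on dual curves, and prove a
combinatorial lemma that is used twice later on (Lemma \ref{clear}). In
Section \ref{C} we bring a prime schema to a normal form, which is a
translation surface with one cylinder, and compute $G(P)$. Section \ref{D}
contains the main theorems. We deal first with operations that preserve $G(P)$,
and then show that a single operation of the other kind produces all of $\M$.

\section{Spin Structures and Strata}\label{A}

Throughout, $\Sigma$ has genus $g\geq 2$. A \emph{curve} is a simple closed
curve, and $T_c$ is the Dehn twist about $c$. For the facts on spin structures
below see [HJ] and [S], and for those on mapping class groups see [FM].

Let $r$ be a positive divisor of $2g-2$. An \emph{$r$-spin structure} is a
function $\phi$ from isotopy classes of oriented curves to $\Z/r$ such that
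$$\phi(T_a(b))=\phi(b)+\langle b,a\rangle\phi(a),$$
and such that the sum of $\phi$ over the oriented boundary of any subsurface
$S$ is $\chi(S)$. Its stabilizer $\M[\phi]$ has finite index in $\M$, and equals
$\M$ when $r=1$. Two $r$-spin structures differ by a homomorphism
$H_1(\Sigma,\Z)\to\Z/r$. If $r$ is even, then $\phi+1 \bmod 2$ is a quadratic
form on $H_1(\Sigma,\Z/2)$, whose Arf invariant is the \emph{parity} of $\phi$.
The $r$-spin structures form one $\M$-orbit if $r$ is odd, and two orbits,
distinguished by parity, if $r$ is even.

Let $V\su\Sigma$ be a finite set and $\xi$ a vector field without zeros on
$\Sigma-V$, with index $-k_v$ at $v\in V$. Put $r=\gcd(k_v)$. The winding number
with respect to $\xi$, taken mod $r$, is an $r$-spin structure.

\begin{thm}[Calderon, Salter]\label{CS}
\begin{enumerate}
\item \textup{([CS1])} If $g\geq 5$, then $\M[\phi]$ is generated by the twists
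about nonseparating curves $c$ with $\phi(c)=0$.
\item \textup{([CS2], Theorem B)} Let $S$ be a compact oriented surface with
boundary, carrying a vector field without zeros, and let $c_1,\dots,c_l$ be
curves of winding number 0. Assume that $c_1,\dots,c_m$ pairwise meet at most
once, that their intersection graph is a tree containing $E_6$, and that a
regular neighborhood $S_m$ of their union has genus at least 5. Assume that for
$j>m$ the curve $c_j$ meets $S_{j-1}$ in one essential arc, that $S_j$ is
obtained by attaching a band along the rest of $c_j$, and that $S_l=S$. Then the
$T_{c_j}$ generate the framed mapping class group of $S$. This group contains
the twist about every nonseparating curve of winding number 0.
\end{enumerate}
\end{thm}

\begin{cor}\label{cap}
In Theorem \ref{CS}(2), let $S$ be the complement in $\Sigma$ of small discs
about $V$, and let $\phi$ be the $r$-spin structure of the vector field. Then the
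$T_{c_j}$ generate the subgroup $\M[\phi]$ of $\M$.
\end{cor}

\begin{proof}
They lie in $\M[\phi]$. Let $c\su S$ be nonseparating with $\phi(c)=0$. Either
side of $c$ can be joined to any $v\in V$, so by pushing $c$ across $v$ we can
add either $k_v$ or $-k_v$ to its winding number. Hence $c$ is isotopic in
$\Sigma$ to a curve of winding number 0. Now apply both parts of
Theorem \ref{CS}.
\end{proof}

Let $\iota$ be a hyperelliptic involution. Its centralizer $\Hy\su\M$ is the
\emph{hyperelliptic mapping class group}. By [BH], $\Hy/\langle\iota\rangle$ is
the mapping class group of the sphere with $2g+2$ marked points, the images of
the Weierstrass points. We write $\Hy^*\su\Hy$ for the stabilizer of one
Weierstrass point. If $g=2$ then $\Hy=\M$ and $\Hy^*$ is the odd spin mapping
class group. If $g\geq3$ then $\Hy$ has infinite index.

\begin{lemma}\label{selfn}
Each of $\Hy$ and $\Hy^*$ is its own normalizer in $\M$.
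\end{lemma}

\begin{proof}
If $h$ normalizes either group, then $h\iota h^{-1}$ commutes with $\iota$. The
product of these two involutions has finite order and acts trivially on
homology, so it is trivial. Thus $h\in\Hy$. If $h$ normalizes $\Hy^*$, it
preserves the only Weierstrass point that $\Hy^*$ fixes.
\end{proof}

A \emph{stratum} consists of the translation surfaces whose zeros have given
orders $k_1,\dots,k_s>0$. The horizontal vector field has index $-k_i$ at the
zeros, so it defines an $r$-spin structure, and a parity when all $k_i$ are
even. A component of a stratum is \emph{hyperelliptic} if its surfaces have one
or two zeros and a hyperelliptic involution with derivative $-1$, which
exchanges the zeros when there are two.

A \emph{permutation} is a pair of rows, each listing the same letters once. It
is \emph{irreducible} if no proper initial segments of the two rows contain the
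same letters. Its \emph{suspensions} are the translation surfaces glued from
polygons whose upper and lower sides are labeled by the rows. It is
\emph{nondegenerate} if all vertices of these polygons are zeros. A \emph{Rauzy
move} takes the last letter of one row and reinserts it in that row, just after
the letter with which the other row ends.

\begin{thm}[Veech, Kontsevich, Zorich]\label{KZ}
\begin{enumerate}
\item \textup{([V]; [KZ], Appendix A)} Two nondegenerate irreducible
permutations whose suspensions lie in the same component of a stratum are
related by Rauzy moves, renaming letters, and reversing and exchanging rows.
\item \textup{([KZ])} In genus 2 every component is hyperelliptic. In genus
$g\geq4$ a stratum has one non-hyperelliptic component if some $k_i$ is odd, and
otherwise one of each parity.
\end{enumerate}
\end{thm}

\section{Cutting and Pasting}\label{B}

We regard a schema as a graph $P\su\Sigma$, with vertex set $V$, whose
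complement is an open disc. The boundary of this polygon spells a cyclic
\emph{word} in which each edge appears twice. We call the two appearances the
\emph{sides} of the edge. Since $\Sigma$ is oriented, no exponents are needed.
Two schemata have the same word, up to renaming, iff an orientation preserving
homeomorphism takes one to the other. They are then called \emph{equivalent}.

Two edges \emph{cross} if their sides alternate in the word. The \emph{crossing
graph} has the edges of $P$ as its vertices, and joins those that cross. It is
connected iff $P$ is prime. The \emph{dual curve} $c_e$ of an edge $e$ is formed
by a chord of the polygon joining the two sides of $e$. So $c_e$ and $c_f$ meet
once if $e$ and $f$ cross, and are disjoint otherwise. The dual curves are a
basis of $H_1(\Sigma-V,\Z)$, and they generate $H_1(\Sigma,\Z)$.

Write the word as $eAeB$. A diagonal $d$ separating the two sides of $e$ gives
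decompositions $A=A_1A_2$ and $B=B_1B_2$, with empty parts allowed. Cutting
along $d$ and pasting along $e$ replaces $P$ by $P'=(P-e)\cup d$. We call this a
\emph{move at $e$}. If we give $d$ the name $e$, its effect on the word is
$$e\,A_1A_2\,e\,B_1B_2\ \longmapsto\ e\,A_2A_1\,e\,B_2B_1 .$$

\begin{dfn}
A move \emph{splits} an edge $f$ if $f$ has a side in each of $A_1,A_2$, or in
each of $B_1,B_2$. A move that splits no edge is \emph{tame}. If $d$ cuts off a
triangle bounded by $d$, a side of $e$ and a side of $x$, the move is a
\emph{slide} of that side of $x$ over $e$.
\end{dfn}

A slide takes a letter adjacent to one side of $e$ and puts it next to the other
side. It is tame iff $x$ crosses $e$.

\begin{dfn}
$\RC(P)\su\M$ is generated by the orientation preserving homeomorphisms that
take $P$ to itself, or to a schema obtained from $P$ by one move. The
\emph{twist group} $G(P)\su\M$ is generated by the twists $T_{c_e}$.
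\end{dfn}

\begin{lemma}\label{dual}
Let $P'$ be obtained from $P$ by a move at $e$, and let $c'_f$ be its dual
curves. Up to isotopy in $\Sigma-V$ we have $c'_e=c_e$, and for $f\neq e$:
\begin{enumerate}
\item If $f$ crosses $e$, then $c'_f$ is the image of $c_f$ under a power of
$T_{c_e}$.
\item If $f$ does not cross $e$ and is not split, then $c'_f=c_f$.
\item If $f$ is split, then $c_e$, $c_f$ and $c'_f$ bound a pair of pants, and
$c'_f$ is the same for all moves at $e$ that split $f$.
\end{enumerate}
If the move is a slide of $x$, then $c'_f=c_f$ for all $f\neq x$.
\end{lemma}

\begin{proof}
Cutting $\Sigma$ along $P-e$ gives an annulus with core $c_e$, whose boundary
circles spell $A$ and $B$. The arcs $e$ and $d$ join the two circles. The curves
$c_f$ and $c'_f$ are the arcs joining the sides of $f$ that miss $e$ and $d$
respectively. If the sides lie on different circles, any two such arcs differ by
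a power of the twist. If they lie on one circle, there are two classes of arcs,
one passing on each side of the hole. The arcs $c_f$ and $c'_f$ are in different
classes exactly when $f$ is split. In that case the region between them and the
core is an annulus, which becomes a pair of pants when the sides of $f$ are
glued. In a slide of $x$, the chords of the other edges miss the triangle, so
they miss $d$.
\end{proof}

\begin{lemma}\label{inside}
If $P$ is prime then $G(P)\su\RC(P)$.
\end{lemma}

\begin{proof}
For any edge $e$, both $A$ and $B$ are nonempty. Take the move with $A_1$ and
$B_1$ empty. In the annulus above, $d$ and $e$ have the same ends, have disjoint
interiors, and are not isotopic. So $P'=T_{c_e}^{\pm1}(P)$.
\end{proof}

Up to homotopy there is a unique vector field $\xi_P$ without zeros on
$\Sigma-V$ for which all dual curves have winding number 0. Let $-k_v$ be its
index at $v$, let $r_P=\gcd(k_v)$, and let $\phi_P$ be the resulting $r_P$-spin
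structure. These are easily read from the word.

\begin{lemma}\label{orders}
Read the word starting from a corner at the vertex $v_0$, and orient each edge
as it is first traversed. If $o(v)$ edges leave $v$, then $k_v=o(v)-1$ for
$v\neq v_0$, and $k_{v_0}=o(v_0)-2$.
\end{lemma}

\begin{proof}
View the polygon as a smooth disc. We prescribe a field along its boundary by
the angle $\theta$ from the field to the positive tangent. Put $\theta=0$ on
first sides and $\theta=\pi$ on second sides, and interpolate near the corners.
At the starting corner let $\theta$ go from $\pi$ to $2\pi$. The total change is
$2\pi$, so the field extends over the disc without zeros, and it matches on
paired sides. Push $c_e$ close to the boundary arc from the first side of $e$ to
the second. Relative to the field it turns by $-\pi/2+\pi-\pi/2=0$, so the field
is $\xi_P$. Now $2\pi(k_v+1)$ is the sum of $\pi-\Delta\theta$ over the corners
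at $v$, where $\Delta\theta$ is the change of $\theta$ at the corner. An edge
contributes $2\pi$ to this sum at its initial vertex and $0$ at its terminal
vertex, and the starting corner contributes a further $-2\pi$.
\end{proof}

\begin{lemma}\label{tame}
A tame move preserves $\xi_P$ and $G(P)$. It even preserves the group generated
by the $T_{c_e}$ in the mapping class group of the complement of small discs
about $V$. A tame slide takes a prime schema to a prime schema.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, each new dual curve is the image of the old one under a
power of $T_{c_e}$, and this twist preserves winding numbers. This gives the
first two claims. After a tame slide of $x$ over $e$, the edge $x$ still crosses
$e$, and any edge that has ceased to cross $x$ crosses $e$. The other crossings
are unchanged, so the crossing graph stays connected.
\end{proof}

Let $I$ be a block of consecutive letters of the word. An edge is \emph{inner}
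for $I$ if both its sides lie in $I$. By an \emph{$I$-slide} we mean a tame slide
whose two adjacent letters lie in $I$, and in which at least one of the two edges
is inner. The letter that moves is afterwards counted in $I$ iff the side next
to which it is placed lies in $I$. Under $I$-slides, letters outside $I$ do not
move. A letter of $I$ whose edge is not inner stays in $I$, since it can only
slide over an inner edge.

\begin{lemma}\label{clear}
Let $P$ be prime, and let $I$ be a block for which some edge is not inner. Then
there is a sequence of $I$-slides after which no edge is inner.
\end{lemma}

\begin{proof}
We use induction on the length of $I$. Suppose there is an inner edge. Since the
crossing graph is connected, some inner edge $x$ crosses an edge $y$ that is not
inner. Let $J\su I$ be the block strictly between the sides of $x$. One side of
$y$ lies in $J$ and the other lies outside $I$.

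By induction there are $J$-slides after which no edge is inner for $J$. They are
also $I$-slides. If one of them takes a letter out of $I$, we stop there and
apply the induction hypothesis to the shortened $I$. Otherwise we reach a word
in which $x$ is still inner, a side of $y$ still lies in $J$, and every letter
of $J$ crosses $x$. Sliding the first letter of $J$ over $x$ is then an
$I$-slide, and it rotates $J$ by one place. Repeat this until $y$ is the first
letter of $J$. Then slide the adjacent side of $x$ over $y$. That side leaves
$I$, and again the induction hypothesis applies.
\end{proof}

\section{The Twist Group of a Schema}\label{C}

\begin{dfn}
A \emph{normal form} is a schema with word $eAeB$ in which every other edge
crosses $e$, and $k_v>0$ for all $v$. It is \emph{symmetric} if $A$ and $B$ are
equal as cyclic words.
\end{dfn}

Suppose every other edge crosses $e$. Draw the polygon as a rectangle with
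vertical sides $e$, whose bottom and top consist of unit segments labeled by $A$
and $B$. The gluings are translations, and we get a translation surface with one
horizontal cylinder. The dual curves are closed geodesics, so $\xi_P$ is the
horizontal field and the cone angle at $v$ is $2\pi(k_v+1)$. In particular
$k_v\geq0$, and $2k_v+2$ ends of horizontal edges meet at $v$.

\begin{prop}\label{normal}
Every prime schema can be brought to a normal form by tame slides and by erasing
vertices of degree 2. This changes neither $G(P)$ nor $\phi_P$.
\end{prop}

\begin{proof}
Choose an edge $e$ and write the word as $eAeB$. Apply Lemma \ref{clear} to $A$,
and then to $B$. During the second step every edge with a side in $B$ keeps a
side in $B$, so no edge becomes inner for $A$. Thus every other edge now crosses
$e$.

Slides over $e$ are now tame, and they rotate $A$ and $B$ independently. Every
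vertex appears on both the bottom and the top of the cylinder, and some vertex
has $k_v>0$. So we may assume that both ends of $e$ are at such a vertex. Each
vertex with $k_v=0$ then has degree 2, and its two edges have dual curves that
are isotopic in $\Sigma$. Erasing it changes neither the twist group nor the
translation surface.
\end{proof}

\begin{lemma}\label{sym}
If $N$ is a symmetric normal form, then either $N$ has one vertex, $r_N=2g-2$
and $G(N)=\Hy^*$, or $N$ has two vertices, $r_N=g-1$ and $G(N)=\Hy$. A normal
form whose translation surface lies in a hyperelliptic component is symmetric.
\end{lemma}

\begin{proof}
After rotating $B$, the word of a symmetric normal form is
$x_1\cdots x_nx_1\cdots x_n$. This is the regular $2n$-gon with opposite sides
glued. Either $n=2g$ and there is one vertex, or $n=2g+1$ and there are two,
each with $k_v=g-1$. The half turn of the polygon is a hyperelliptic involution
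$\iota$. It fixes the center, the $n$ midpoints of the edges, and, if $n=2g$, the
vertex. The dual curves project to the arcs of a star joining the center to the
midpoints, and their twists project to half twists. Apply to each arc but the
first a half twist, of suitable sign, about the preceding arc. This turns the
star into a path. So $G(N)$ is generated by the twists $t_1,\dots,t_n$ about a
chain of $\iota$-invariant curves. It contains
$(t_1\cdots t_{2g})^{2g+1}=\iota$. Its image in $\Hy/\langle\iota\rangle$ is the
stabilizer of the vertex if $n=2g$, and the whole group if $n=2g+1$.

Now let $N$ lie in a hyperelliptic component. The involution acts on the cylinder
as a half turn, with two fixed points. Its other $2g$ fixed points are zeros or
midpoints of horizontal edges. Either there is one zero and there are $2g-1$
horizontal edges, or there are two zeros, which are exchanged, and $2g$
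horizontal edges. In both cases every horizontal edge is preserved. The half turn
therefore identifies the cyclic words $A$ and $B$.
\end{proof}

\begin{lemma}\label{models}
Let $g\geq5$. Every non-hyperelliptic component of a stratum contains a normal
form $N$ with $G(N)=\M[\phi_N]$.
\end{lemma}

\begin{proof}
Consider a tree with a central vertex $v$, a leaf $x$ attached to $v$, and legs
of even length attached to $v$. Let $Y$ have legs of lengths $4,2g-6$, and let
$Y'$ have legs of lengths $2,2,2g-6$. Both have $2g$ vertices and contain $E_6$.
Every tree is a crossing graph, since a leaf can be added by putting a new
letter on both sides of one appearance of its neighbor. So we regard $Y$ and
$Y'$ as schemata.

On the $\Z/2$ vector space spanned by the vertices of the tree, let $q$ be the
quadratic form that equals 1 on each vertex and whose bilinear form is
adjacency. Replace the first vertex $u$ of each leg by $u+x$. The space becomes
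the orthogonal sum of $\langle x,v\rangle$ and one summand for each leg. The
summand of a leg is spanned by a chain of even length on which $q$ takes the
values $0,1,\dots,1$. All summands are nondegenerate, so both schemata have
genus $g$ and one vertex. A leg of length 2 has Arf invariant 0. A leg
$w_1,w_2,w_3,w_4$ is the sum of $\langle w_3,w_4\rangle$ and
$\langle w_1,w_2+w_4\rangle$, so it has Arf invariant 1. Hence $Y$ and $Y'$ have
opposite parities.

Let $N_0$ be a normal form of $Y$ or $Y'$. At a vertex of order $k$ of a normal
form there are $2k+2$ angles $\pi$ between horizontal edges. They are alternately
corners of the cyclic words $A$ and $B$. Given $a,b>0$ with $a+b=k$, choose two
of these corners that have $2a$ corners between them on one side and $2b$ on the
other, and insert a new letter at both. The result is a normal form in which the
vertex is replaced by two vertices, of orders $a$ and $b$. Starting from $N_0$ we
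thus obtain a normal form $N$ in any given stratum of genus $g$. The dual curves
of the old letters are a basis of $H_1(\Sigma,\Z/2)$. So if all orders are even,
$N$ has the parity of $N_0$, which we may choose.

Let $S$ be the complement of small discs about the vertices of $N$. It is a disc
with one band for each edge. The disc and the bands of the old letters form a
subsurface of genus $g$, which is the corresponding surface for $N_0$. By
Lemma \ref{tame}, this subsurface is a regular neighborhood of curves of winding
number 0 that intersect in the pattern $Y$ or $Y'$, and whose twists lie in
$G(N)$. The dual curve of each new letter runs once over its own band, and meets
the part of $S$ built so far in one arc. This arc is essential, since it meets
$c_e$ once. Corollary \ref{cap} now gives $G(N)=\M[\phi_N]$.

This group has finite index, so by Lemma \ref{sym} the component of $N$ is not
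hyperelliptic. By Theorem \ref{KZ}(2) we have reached all non-hyperelliptic
components.
\end{proof}

\begin{thm}\label{twist}
Let $P$ be prime, with $g=2$ or $g\geq5$, and let $N$ be a normal form of $P$. If
$N$ is symmetric, as it always is when $g=2$, then $G(P)$ is $\Hy^*$ or $\Hy$
according to whether $N$ has one vertex or two. Otherwise $G(P)=\M[\phi_P]$.
\end{thm}

\begin{proof}
By Proposition \ref{normal}, Lemma \ref{sym} and Theorem \ref{KZ}(2), we may
assume that $P=N$, that $g\geq5$, and that the component of $N$ is not
hyperelliptic.

A permutation defines a schema, whose word is the lower row followed by the
reversed upper row. The normal form $eAeB$ comes from the permutation whose lower
row is $Ae$ and whose upper row is $e$ followed by $B$ reversed. This permutation
is irreducible and nondegenerate, and a small deformation of the rectangle is a
suspension of it.

In the word of an irreducible permutation, the last letters of the two rows are
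adjacent and their edges cross. A Rauzy move slides one of them over the other,
so it is a tame slide. Reversing or exchanging the rows replaces the schema by
itself or by its mirror image. All these operations preserve the property
$G(P)=\M[\phi_P]$. By Theorem \ref{KZ}(1) they connect $N$ with a normal form
given by Lemma \ref{models}.
\end{proof}

\section{The Group Generated by Rotations and Moves}\label{D}

We say that a move \emph{reproduces} $P$ if the resulting schema is equivalent to
$P$. Whether a move reproduces $P$, and whether it is tame, are both visible in
the word. So the following theorem, with Theorem \ref{twist} and
Lemma \ref{orders}, computes $\RC(P)$.

\begin{thm}\label{main}
Let $P$ be a prime schema of genus $g=2$ or $g\geq5$. If every move that
reproduces $P$ is tame, then $\RC(P)=G(P)$. Otherwise $\RC(P)=\M$.
\end{thm}

\subsection{The case of tame moves}\label{D1}

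Assume that every move reproducing $P$ is tame. We have $G(P)\su\RC(P)$ by
Lemma \ref{inside}. Let $h$ be one of the generators of $\RC(P)$. Then $h(P)$ is
$P$ or is obtained from $P$ by a tame move. By Lemma \ref{tame},
$$hG(P)h^{-1}=G(h(P))=G(P).$$
If $G(P)$ is $\Hy$ or $\Hy^*$, then $h\in G(P)$ by Lemma \ref{selfn}. Otherwise
$G(P)=\M[\phi_P]$. By Lemma \ref{tame}, $\phi_P$ vanishes on the dual curves of
$h(P)$. So the $r_P$-spin structures $\phi_P\circ h$ and $\phi_P$ both vanish on
all $c_e$. These curves generate $H_1(\Sigma,\Z)$, so the two structures are
equal, and again $h\in G(P)$.

\begin{remark}\label{regular}
In a regular polygon with opposite sides glued, any two edges cross, so every
move is tame. The argument above then needs only Lemma \ref{sym}, and is valid
for all $g\geq2$. Thus the $4g$-gon gives $\RC(P)=\Hy^*$ and the $(4g+2)$-gon
gives $\RC(P)=\Hy$. For the octagon this is Theorem 4.4 of [CHKN].
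\end{remark}

\subsection{The case of a splitting move}\label{D2}

Suppose a move that is not tame takes $P$ to $P'=h(P)$. Then $P'$ is prime, and
$\RC(P)$ contains both $G(P)$ and $G(P')=hG(P)h^{-1}$. So the next proposition
completes the proof of Theorem \ref{main}.

\begin{prop}\label{split}
Let $g=2$ or $g\geq5$. If $P$ and $P'$ are prime and differ by a move that splits
an edge, then $G(P)$ and $G(P')$ generate $\M$.
\end{prop}

\begin{proof}
Let the move be at $e$, with diagonal $d$. By symmetry we may assume that some
edge has a side in each of $A_1$ and $A_2$. Our aim is a single prime schema
whose dual curves include the three boundary curves of a pair of pants.

We first arrange that no edge is inner for $A_1$. The block $A_1$ occurs in the
words of both $P$ and $P'$. An edge $x$ that is inner for $A_1$ crosses exactly
those edges that have one side between the two sides of $x$. So it crosses the
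same edges in $P$ and in $P'$. An $A_1$-slide of $P$ is therefore also a tame
slide of $P'$. Performing it on the graph $P\cup d$, we see that the two new
schemata again differ by a move at $e$. They are prime, and their twist groups
are $G(P)$ and $G(P')$. An edge with a side in each of $A_1$ and $A_2$ retains
this property. Hence by Lemma \ref{clear} we may assume that no edge is inner for
$A_1$.

Now each letter of $A_1$ either crosses $e$ or is split. Let $f$ be the first one
that is split, and let $c'_f$ be its dual curve in $P'$. In $P$, slide the letters
of $A_1$ that precede $f$ over $e$. These slides are tame and do not change $c_e$
or $c_f$. They give a prime schema $P_1$ with $G(P_1)=G(P)$, whose word has the
form
$$e\,f\,U\,f\,U'\,e\,B.$$
Subdivide the edge $f$, obtaining the word $e\,f^*f\,U\,f\,f^*\,U'\,e\,B$, and
slide the first side of $f^*$ over $e$. Call the result $P^+$. By
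Lemma \ref{dual}, the dual curves of $P^+$ are, up to isotopy in $\Sigma$, those
of $P_1$ together with $c'_f$. So $G(P^+)$ lies in the group generated by $G(P)$
and $G(P')$.

Since $P'$ is prime, $c'_f$ meets some curve once, so it is nonzero in
$H_1(\Sigma,\Z/2)$. It therefore has odd intersection with some dual curve of
$P_1$. Thus $f^*$ crosses some edge, and $P^+$ is prime.

The curves $c_e$, $c_f$ and $c'_f$ bound a pair of pants, and $\phi_{P^+}$
vanishes on all three. Hence $-1\equiv0 \pmod{r_{P^+}}$, that is, $r_{P^+}=1$. If a
normal form of $P^+$ is not symmetric, Theorem \ref{twist} gives $G(P^+)=\M$. If
it is symmetric, Lemma \ref{sym} shows that $g=2$ and $G(P^+)=\Hy=\M$.
\end{proof}

\begin{remark}
The second case of Theorem \ref{main} does enlarge the group. Let
$X=x_1\cdots x_{2g-3}$, and let $P$ have the word
$$e\,y\,X\,z\,X\,e\,y\,z .$$
This schema is prime. In the basis $[c_e]+[c_z]$, $[c_y]+[c_z]$, $[c_z]$,
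$[c_{x_i}]$, any two distinct vectors have intersection 1 mod 2. As there are
$2g$ of them, the form is nondegenerate. So $P$ has genus $g$ and one vertex,
$r_P=2g-2$, and $G(P)\neq\M$. The move at $e$ with $A_1=yX$ and $B_1=y$ gives the
same word with $y$ and $z$ exchanged, and it splits every $x_i$. Hence
$\RC(P)=\M$ when $g=2$ or $g\geq5$.
\end{remark}

\subsection{The groups that occur}\label{D3}

To realize each twist group as a group $\RC(P)$, we must rule out splitting moves.

\begin{lemma}\label{subdiv}
Let $N$ be a normal form. Subdivide each edge $x$ into $m_x$ edges, where the
numbers $m_x\geq2$ are distinct. The resulting schema $P$ is prime,
$G(P)=G(N)$, and every move that reproduces $P$ is tame.
\end{lemma}

\begin{proof}
The parts of an edge have the same dual curve in $\Sigma$ as the edge itself,
which gives the first two claims. The vertices of $N$ have degree at least 4, so
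$P$ has no vertex of degree 1 or 3.

Suppose a move reproduces $P$. Let it delete a part $e_0$ of the edge $e$ of $N$,
add the diagonal $d$, and produce $P'$. Let $u,v$ be the ends of $e_0$, with $u$
of degree 2. In $P-e_0$ the vertex $u$ has degree 1, so $d$ must end at the unique
corner at $u$. Thus one of the two boundary words of the annulus, say $B$, is not
rotated. If $v$ also has degree 2, then neither word is rotated and the move is
tame.

Otherwise $v$ is a vertex of $N$. So is the other end of $d$, or else it would
have degree 3 in $P'$. Now write the word of $N$ as $eA_1A_2eB$, with $e$ the edge
just named and $A_1A_2$ divided at that end of $d$. Then $P'$ is the subdivision,
with the same numbers $m_x$, of a schema $N'$ with word $eA_2A_1eB$. The vertices
of degree at least 3 in $P$ and in $P'$ are those of $N$. An equivalence of $P$
with $P'$ preserves the lengths of the paths between these vertices. As the $m_x$
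are distinct, it is an equivalence of $N$ with $N'$ that preserves the name of
every edge. So the same pairs of edges cross in $N$ and in $N'$.

Suppose some edge $f$ of $N$ has a side in each of $A_1$ and $A_2$. Take an edge
$y$ that crosses $e$. It has exactly one side in $A_1A_2$. This side lies between
the sides of $f$ in $A_1A_2$ iff it does not in $A_2A_1$. So $y$ crosses $f$ in
exactly one of $N$ and $N'$, a contradiction. Hence no part of such an edge is
split. The remaining parts of $e$ have both sides in the word that is not
rotated, so the move is tame.
\end{proof}

\begin{thm}\label{real}
Let $g\geq5$. A subgroup of $\M$ equals $\RC(P)$ for some prime schema $P$ iff it
is one of the following:
\begin{enumerate}
\item the stabilizer of an $r$-spin structure, for some $r\mid 2g-2$ (including
$\M$ itself, for $r=1$);
\item a hyperelliptic mapping class group;
\item the stabilizer of a Weierstrass point in a hyperelliptic mapping class
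group.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{twist} and \ref{main}, every $\RC(P)$ is on the list. For the
converse it is enough to realize one group in each conjugacy class, since a
schema may be moved by a homeomorphism. The groups (2) and (3) are realized in
Remark \ref{regular}.

Let $\phi$ be an $r$-spin structure. Consider the stratum with $(2g-2)/r$ zeros of
order $r$. Take its non-hyperelliptic component, with the parity of $\phi$ if $r$
is even. By Lemma \ref{models} it contains a normal form $N$ with
$G(N)=\M[\phi_N]$, and $\phi_N$ lies in the orbit of $\phi$. Subdivide $N$ as in
Lemma \ref{subdiv}. By Theorem \ref{main}, the resulting schema $P$ has
$\RC(P)=\M[\phi_N]$.
\end{proof}

\begin{thebibliography}{CHKN}

\bibitem[AMY]{AMY}
A. Avila, C. Matheus, J.-C. Yoccoz: ``Zorich conjecture for hyperelliptic
Rauzy--Veech groups.'' \emph{Math. Ann.} 370 (2018) 785--809.

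\bibitem[AV]{AV}
A. Avila, M. Viana: ``Simplicity of Lyapunov spectra: proof of the
Zorich--Kontsevich conjecture.'' \emph{Acta Math.} 198 (2007) 1--56.

\bibitem[BH]{BH}
J.S. Birman, H.M. Hilden: ``On the mapping class groups of closed surfaces as
covering spaces.'' \emph{Ann. of Math. Studies} 66 (1971) 81--115.

\bibitem[CHKN]{CHKN}
A. Chikanari, S. Hirose, Y. Kuno, G. Nakamura: ``Surface automorphisms arising
from a polygonal schema --- a genus-two example.'' arXiv:2612.27820.

\bibitem[CS1]{CS1}
A. Calderon, N. Salter: ``Higher spin mapping class groups and strata of Abelian
differentials over Teichm\"uller space.'' \emph{Adv. Math.} 389 (2021) 107926.

\bibitem[CS2]{CS2}
A. Calderon, N. Salter: ``Framed mapping class groups and the monodromy of strata
of Abelian differentials.'' \emph{J. Eur. Math. Soc.} 25 (2023) 4719--4790.

\bibitem[FM]{FM}
B. Farb, D. Margalit: ``A Primer on Mapping Class Groups.'' Princeton University
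Press, 2012.

\bibitem[FN]{FN}
P. Flajolet, M. Noy: ``Analytic combinatorics of chord diagrams.'' \emph{Formal
Power Series and Algebraic Combinatorics}, Springer, 2000, 191--201.

\bibitem[G]{G}
R. Guti\'errez-Romo: ``Classification of Rauzy--Veech groups: proof of the Zorich
conjecture.'' \emph{Invent. Math.} 215 (2019) 741--778.

\bibitem[HJ]{HJ}
S.P. Humphries, D. Johnson: ``A generalization of winding number functions on
surfaces.'' \emph{Proc. London Math. Soc.} 58 (1989) 366--386.

\bibitem[KZ]{KZ}
M. Kontsevich, A. Zorich: ``Connected components of the moduli spaces of Abelian
differentials with prescribed singularities.'' \emph{Invent. Math.} 153 (2003)
631--678.

\bibitem[R]{R}
G. Rauzy: ``\'Echanges d'intervalles et transformations induites.''
\emph{Acta Arith.} 34 (1979) 315--328.

\bibitem[S]{S}
N. Salter: ``Monodromy and vanishing cycles in toric surfaces.''
\emph{Invent. Math.} 216 (2019) 153--213.

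\bibitem[V]{V}
W.A. Veech: ``Moduli spaces of quadratic differentials.''
\emph{J. Analyse Math.} 55 (1990) 117--171.

\end{thebibliography}
\end{document}
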